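\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{notation}[theorem]{\indent\sc Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
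\newcommand{\dv}{\mathrm{div}}

\title{Unconditional generation of class fields over cyclotomic fields by theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell$ be an odd prime, $k=\Q(e^{2\pi i/\ell})$, and $z_\ell$ an explicit period matrix of the curve $Y^2=1-X^\ell$. We prove that no theta constant whose characteristic has odd denominator vanishes at $z_\ell$. We then show that, for every ideal $\fn$ prime to $2$, a single value of one fixed theta quotient generates over $k$ itself the whole class field modulo $2\fn$ given by complex multiplication. We also obtain the theorem of Koo and Yoon on sums of theta constants for all odd primes $\ell$ and $p$, with no hypothesis. Finally, we construct relative generators of the ray class fields modulo $2p^\nu$ of an arbitrary CM-field.
\end{abstract}

\section{Introduction}

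Hilbert's twelfth problem calls for analytic functions whose special values generate the abelian extensions of a given number field. For imaginary quadratic fields the $j$-invariant and the Weber function do this, and the finer question of whether one value of the Weber function suffices is treated in \cite{KSY} and \cite{JKS}. For CM-fields of higher degree, complex multiplication reaches only part of the maximal abelian extension (\cite{Sh62}, \cite[\S14]{Milne}). The ideal groups of the resulting class fields and the Galois action on special values are known (\cite{Sh98}, \cite{Streng}), but explicit primitive generators are scarce. For instance, the Siegel invariants of Koo, Robert, Shin and Yoon \cite{KRSY} are conjectural generators, supported by numerical examples.

Let $\ell=2n+1$ and $p$ be odd primes, $k=\Q(e^{2\pi i/\ell})$, and let $k_\mu$ be the ray class field of $k$ modulo $2p^\mu$. Following Komatsu's work \cite{Komatsu} on $\ell=5$ (see also \cite{KS}), Koo and Yoon introduced fields $K_\mu$ between $k_\mu$ and $k_{\mu+1}$. Write $\Phi_{(r,s)}(z)=\Theta(0,z;r,s)/\Theta(0,z;0,0)$, and let $z_\ell$ be the CM-point recalled in \S\ref{sec:jac}. For $0\le\alpha<\mu$, $\nu=2\mu-\alpha$ and $r_j,s_j\in\Z^n$, their main theorem \cite[Theorem 6.4]{KY} gives
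\begin{equation}\label{eq:KY}
K_{\nu-1}=k_{\nu-1}\Big(\sum_{j=1}^{n+1}\Phi_{(r_j/p^\mu,\,s_j/p^\mu)}(z_\ell)^{p^\alpha}\Big)
\end{equation}
under three hypotheses. The summands must be finite and nonzero; $p$ must not divide $\ell nh_\ell^+$, where $h_\ell^+$ is the class number of the maximal real subfield; and $p$ must not divide a determinant built from the $r_j$ and $s_j$. Under a fourth hypothesis, on the units of $k$ modulo $p^2$, the same sum generates $k_\nu$ over $k_\mu$.

Our main result has no such hypotheses, and its base field is $k$ instead of a ray class field. Put $\ba={}^t[\frac12\ \cdots\ \frac12]$ and $\bb={}^t[0\ \cdots\ 0\ \frac12]$. For $\xi\in k$ with symplectic coordinates $(r,s)$, set
\begin{equation}\label{eq:W}
W(\xi)=\left(\frac{\Phi_{(r,s)}(z_\ell)\,\Phi_{(r+\ba,s+\bb)}(z_\ell)}{\Phi_{(r+\ba,s)}(z_\ell)\,\Phi_{(r,s+\bb)}(z_\ell)}\right)^2 .
\end{equation}
We prove that
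\[
L_{2\fn}=k\big(W(\xi)\big)
\]
whenever the denominator ideal $\fn$ of $\xi$ is prime to $2$ (Theorem \ref{thm:main}). Here $L_{2\fn}$ is the class field of Shimura and Taniyama. In particular, for odd $N$ the single number $W(1/N)$ generates over $k$ the same field as the values at $z_\ell$ of all Siegel modular functions of level $2N$ with Fourier coefficients in $\Q(e^{2\pi i/N})$. On the way we show that the first hypothesis of Koo and Yoon always holds (Theorem \ref{thm:nonzero}). We then give one choice of $r_j,s_j$ which yields a generator of $K_{\nu-1}$ as in (\ref{eq:KY}) for all $\ell$ and $p$, the last summand being omitted in one explicit case (Theorem \ref{thm:sum}).

In \S\ref{sec:ray}, $k$ is any CM-field. We construct a positive sum of theta values which generates $k_\nu$ over the compositum of $k_1$ and a ray class field of the maximal real subfield. For abelian $k$ and every odd $p$, this gives a generator of $k_\nu$ over a fixed layer $k_{\mu_0}$, and no lower layer can serve for any construction by CM-values (Theorem \ref{thm:ray}). The fourth hypothesis above is the case $\mu_0=1$. We do not treat $p=2$, nor the conjecture in \cite[\S4]{KY} that $\mu_0=1$ for almost all $p$.

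The proofs in \S\ref{sec:nonzero} and \S\ref{sec:gen} play the inertia at $2$ against a closed chain of $\ell$ translates of the theta divisor. Galois conjugation is a familiar tool for studying torsion on these Jacobians (\cite{Anderson}, \cite{Grant}, \cite{GS}). Anderson and Grant exclude points of certain orders from the standard theta divisor, whereas we exclude all points of odd order from one of its translates. The continued fractions in \S\ref{sec:gen} are of the kind studied by Grosset and Veselov \cite{GV}. In \S\ref{sec:ray} we borrow the use of two CM-types from Shimura \cite{Sh62} and the four-square trick from Zarhin \cite{Zarhin}.

\begin{notation}
We write $e(x)=e^{2\pi ix}$ and $\zeta_N=e(1/N)$, and ${}^tM$ is the transpose of $M$. Number fields are subfields of $\CC$. For a CM-field $k$ we denote by $\OO$ its ring of integers, by $k^+$ its maximal real subfield, and by $k_\mu$ its ray class field modulo $2p^\mu$. The Artin symbols of an ideal $\fa$ and of an idele $b$ of $k$ are $\sigma_\fa$ and $[b,k]$, and $N\fa$ is the absolute norm of $\fa$. The symbol $\Tr$ means the trace to $\Q$ or to $\Q_p$.
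\end{notation}

\section{Theta constants and Shimura's reciprocity law}\label{sec:theta}

This section collects the known results that we need. For $z$ in the Siegel upper half-space $\mathbb{H}_g$, $u\in\CC^g$ and $r,s\in\mathbb{R}^g$, put
\[
\Theta(u,z;r,s)=\sum_{x\in\Z^g}e\Big(\tfrac12\,{}^t(x+r)z(x+r)+{}^t(x+r)(u+s)\Big).
\]

\begin{proposition}\label{prop:theta}
Let $r,s,r',s'\in\mathbb{R}^g$ and $a,b\in\Z^g$.
\begin{itemize}
\item[\textup{(i)}] $\Theta(-u,z;-r,-s)=\Theta(u,z;r,s)$ and $\Theta(u,z;r+a,s+b)=e({}^trb)\Theta(u,z;r,s)$.
\item[\textup{(ii)}] $\Theta(u+zr+s,z;r',s')=e\big(-\frac12{}^trzr-{}^tr(u+s+s')\big)\Theta(u,z;r+r',s+s')$.
\item[\textup{(iii)}] For each $(u,z)$ there are $r,s\in\frac12\Z^g$ with $\Theta(u,z;r,s)\ne0$.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite[Chapter II, \S1]{Mumford}.
\end{proof}

Let $\mathcal{F}_M$ be the field of Siegel modular functions of level $M$ with Fourier coefficients in $\Q(\zeta_M)$. The group of adelic symplectic similitudes with positive multiplier at infinity acts on $\mathcal{F}=\bigcup_M\mathcal{F}_M$ from the right. Its rational elements act by composition. Its elements with finite part in $\mathrm{GSp}_{2g}(\widehat\Z)$ act on $\mathcal{F}_M$ through their reduction modulo $M$ (\cite{Sh76}, \cite[\S26]{Sh98}).

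\begin{proposition}\label{prop:action}
Let $r,s\in\frac1m\Z^g$. Then $f_{(r,s)}=e(-{}^trs/2)\Phi_{(r,s)}$ lies in $\mathcal{F}_{2m^2}$. If $B\in\mathrm{GSp}_{2g}(\Z/2m^2\Z)$ is congruent to $1$ modulo $2$, then
\[
f_{(r,s)}^B=f_{(r',s')},\qquad\text{where}\quad\begin{bmatrix}r'\\ s'\end{bmatrix}={}^tB\begin{bmatrix}r\\ s\end{bmatrix}.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:theta}(i), $f_{(r,s)}$ depends only on $(r,s)$ modulo $2m$, so the formula makes sense. The first assertion, and the formula for $\mathrm{diag}(1_g,t1_g)$ and for the elements of $\mathrm{Sp}_{2g}(\Z)$ congruent to $1$ modulo $2$, follow from \cite[Propositions 1.3 and 1.7]{Sh76}. Every $B$ is a product of two such matrices.
\end{proof}

Let $k$ be a CM-field. A \emph{CM-point over $k$} arises from the following data. Take a product $A$ of CM-fields with $[A:\Q]=2g$, a CM-type $\{\psi_1,\dots,\psi_g\}$ of $A$ whose reflex field lies in $k$, and $\rho=-\bar\rho\in A$ with $\mathrm{Im}(\rho^{\psi_i})>0$ for all $i$. Put $E(x,y)=\Tr(\rho x\bar y)$. Take a lattice $\Lambda\subset A$ which is its own dual for $E$, with a basis $e_1,\dots,e_{2g}$ such that
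\[
E(e_{g+i},e_j)=\delta_{ij},\qquad E(e_i,e_j)=E(e_{g+i},e_{g+j})=0\qquad(1\le i,j\le g).
\]
Let $v(x)={}^t[x^{\psi_1}\ \cdots\ x^{\psi_g}]$ and $[\Omega_1\ \Omega_2]=[v(e_1)\ \cdots\ v(e_{2g})]$. The CM-point is $z_0=\Omega_2^{-1}\Omega_1\in\mathbb{H}_g$. For $r,s\in\Q^g$ we write $[r,s]=\sum_i(r_ie_i+s_ie_{g+i})$, so that $\Omega_2^{-1}v([r,s])=z_0r+s$. Define $h(x)=[h_{ij}]$ by $xe_i=\sum_jh_{ij}e_j$. Then ${}^th(x)$ acts on coordinate vectors as multiplication by $x$.

Let $\varphi^*:k^\times\to A^\times$ be the norm to the reflex field followed by the reflex norm, extended to ideles and ideals. Each component of $\varphi^*(\omega)$ is the product of the conjugates of $\omega$ over a CM-type of $k$.

\begin{proposition}[Shimura's reciprocity law]\label{prop:rec}
If $f\in\mathcal{F}$ is finite at $z_0$, then $f(z_0)$ lies in an abelian extension of $k$, and $f(z_0)^{[b,k]}=f^{h(\varphi^*(b)^{-1})}(z_0)$ for every idele $b$ of $k$.
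\end{proposition}
\begin{proof}
See \cite[Theorem 26.8]{Sh98}.
\end{proof}

Let $\fo$ be the maximal order of the subalgebra of $A$ generated by $\varphi^*(k^\times)$. We call $z_0$ \emph{admissible} if $\fo\Lambda\subset\Lambda$ and $\Theta(0,z_0;0,0)\ne0$. In that case we set $\vartheta(\xi)=f_{(r,s)}(z_0)$ for $\xi=[r,s]$.

\begin{lemma}\label{lem:rec}
Let $z_0$ be admissible and $\xi\in\frac1m\Lambda$.
\begin{itemize}
\item[\textup{(i)}] For $\lambda\in\Lambda$ we have $\vartheta(\xi+\lambda)=\pm e\big(E(\lambda,\xi)/2\big)\vartheta(\xi)$, with the plus sign if $\lambda\in2\Lambda$.
\item[\textup{(ii)}] The value $\vartheta(\xi)$ lies in the ray class field of $k$ modulo $2m^2$. Let $\fa$ be an integral ideal prime to $2m$ such that $\varphi^*(\fa)=\beta\fo$, $\beta\bar\beta=N\fa$ and $\beta\equiv1\pmod2$. Then $\vartheta(\xi)^{\sigma_\fa}=\vartheta(\beta\xi)$.
\end{itemize}
\end{lemma}
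\begin{proof}
For $\xi=[r,s]$ and $\lambda=[a,b]$, Proposition \ref{prop:theta}(i) gives the factor $e(({}^trb-{}^tas-{}^tab)/2)$. This proves (i).

If $b$ is a unit idele congruent to $1$ modulo $2m^2$, then $h(\varphi^*(b))$ fixes $\mathcal{F}_{2m^2}$. This gives the first part of (ii). Now let $b$ be an idele with ideal $\fa$ and with components $1$ at the primes dividing $2m$. Write
$h(\varphi^*(b)^{-1})=h(\beta\varphi^*(b)^{-1})\,h(\beta)^{-1}$.
The first factor has finite part in $\mathrm{GSp}_{2g}(\widehat\Z)$ and is congruent to $h(\beta)$ modulo $2m^2$. The second is rational and fixes $z_0$. Propositions \ref{prop:action} and \ref{prop:rec} now apply (compare \cite[\S2]{Streng}).
\end{proof}

\section{The Jacobian of $Y^2=1-X^\ell$}\label{sec:jac}

In \S\S\ref{sec:jac}--\ref{sec:gen} we let $\ell=2n+1$ be an odd prime, $\zeta=\zeta_\ell$ and $k=\Q(\zeta)$. As in \cite[\S6]{KY}, take $A=k$, the CM-type $\{\varphi_1,\dots,\varphi_n\}$ with $\zeta^{\varphi_i}=\zeta^i$, $\rho=(\zeta-\zeta^{-1})/\ell$, $\Lambda=\OO$, and
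\[
e_i=\zeta^{2i},\qquad e_{n+i}=\zeta+\zeta^3+\dots+\zeta^{2i-1}\qquad(1\le i\le n).
\]
Here $E(\zeta^i,\zeta^j)$ equals $\pm1$ if $j\equiv i\pm1\pmod\ell$, and $0$ otherwise. The resulting CM-point is $z_\ell$, and $\varphi^*(\omega)=\prod_{i=1}^n\omega^{\varphi_i^{-1}}$.

Let $C$ be the smooth projective curve $Y^2=1-X^\ell$ over $k$. It has genus $n$ and one point $\infty$ at infinity. Let $J$ be its Jacobian, on which $\zeta$ acts through $(X,Y)\mapsto(\zeta X,Y)$. With indices modulo $\ell$, put
\[
Q_i=(\zeta^i,0),\qquad R_i=[Q_i-\infty],\qquad \Theta_C=\{[D-(n-1)\infty]\mid D\ge0,\ \deg D=n-1\}.
\]
The $R_i$ generate $J[2]$, so $J[2]\subset J(k)$. The divisor $\Theta_C$ is defined over $k$ and is stable under $-1$ and $\zeta$.

\begin{lemma}\label{lem:unif}
There is an $\OO$-linear isomorphism of principally polarized abelian varieties from $\CC^n/(z_\ell\Z^n+\Z^n)$ onto $J(\CC)$. If $P_\xi$ denotes the image of $z_\ell r+s$ for $\xi=[r,s]$, then $R_0=P_{[0,\bb]}$ and $R_1=P_{[\ba,0]}$.
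\end{lemma}
\begin{proof}
Let $c_0$ be the loop on $C$ lying over the arc of the unit circle from $1$ to $\zeta$, and put $c_i=\zeta^ic_0$. Consecutive loops cross once, always with the same sign, and the other pairs are disjoint. Thus the intersection matrix of $c_1,\dots,c_{2n}$ is $\pm[E(\zeta^i,\zeta^j)]$, which is unimodular. So these loops form a basis of $H_1(C,\Z)$.

The differential $X^{j-1}dX/Y$ $(1\le j\le n)$ is multiplied by $\zeta^j$ under $\zeta$. Hence its period on $c_0$ is nonzero, and we scale it to be $1$. The period lattice is then $v(\OO)$ and the intersection form is $\pm E$. This gives the isomorphism.

Integration along half of $c_i$ shows that $(1+\zeta)R_i=[Q_{i+1}-Q_i]=P_{\zeta^i/2}$. It remains to note that $1/(1+\zeta)=-e_{2n}$ and $\zeta/(1+\zeta)=-(e_1+\dots+e_n)$.
\end{proof}

The divisor of $u\mapsto\Theta(u,z_\ell;0,0)$ is symmetric and defines the same principal polarization as $\Theta_C$. It is therefore the translate $\Theta_C+T$ by a unique point $T\in J[2]$. Put $T_i=\zeta^iT$.

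\begin{lemma}\label{lem:chain}
We have $T_i-T_{i-1}=R_i$ for all $i$. In particular, the divisors of $\Theta(u,z_\ell;\ba,0)$ and $\Theta(u,z_\ell;0,\bb)$ are $\Theta_C+T_1$ and $\Theta_C+T_{-1}$.
\end{lemma}
\begin{proof}
For $x=[r,s]\in\OO$ put $q(x)={}^trs\bmod2$. By Proposition \ref{prop:theta}(i) and (ii), $q(x)$ is the parity of the multiplicity of $\Theta_C+T$ at $P_{x/2}$. Write $T_1-T_0=P_{y/2}$ with $y\in\OO$. Since $\zeta(\Theta_C+T)=\Theta_C+T+P_{y/2}$, we have
\[
q(\zeta^{-1}x)\equiv q(x+y)\equiv q(x)+q(y)+E(x,y)\pmod 2.
\]
Taking $x=0$ gives $q(y)=0$.

Put $y_1=e_1+\dots+e_n$. We have $\zeta^{2i}=e_i$, $\zeta=e_{n+1}$, $\zeta^{2i-1}=e_{n+i}-e_{n+i-1}$ for $2\le i\le n$, and $1=-y_1-e_{2n}$. Hence $q(\zeta^j)=1$ exactly when $j\equiv0$, and so $E(\zeta^j,y)$ is odd exactly when $j\equiv0,1\pmod\ell$. The same expressions show that this also holds for $E(\zeta^j,y_1)$, because $E([r,s],y_1)=\sum_is_i$. Since $E$ is unimodular, $y\equiv y_1\pmod2$. Thus $T_1-T_0=R_1$. Applying powers of $\zeta$ proves the first assertion. The second follows from Lemma \ref{lem:unif} and Proposition \ref{prop:theta}(ii).
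\end{proof}

Let $\fn$ be an integral ideal prime to $2$. We define $L_{2\fn}$ to be the class field of the group of ideals $\fa$ prime to $2N\fn$ for which there is $\beta\in k^\times$ with
\begin{equation}\label{eq:group}
\varphi^*(\fa)=\beta\OO,\qquad\beta\bar\beta=N\fa,\qquad\beta\equiv1\pmod{2\fn}.
\end{equation}
When $\fn=N\OO$ with $N\in\Z_{>0}$, this is the field generated over $k$ by all finite values at $z_\ell$ of functions in $\mathcal{F}_{2N}$ (\cite[\S2]{Streng}). Note that $\zeta_p\in L_{2p}\subset L_{2p^\nu}\subset k_\nu$. The \emph{denominator} of $\xi\in k$ is the ideal $\{x\in\OO\mid x\xi\in\OO\}$.

\begin{proposition}\label{prop:ST}
If $\xi$ has denominator $\fn$ prime to $2$, then $L_{2\fn}$ is the fixed field of $\{\sigma\in\Gal(\bar k/k)\mid P_\xi^\sigma=\pm P_\xi\}$.
\end{proposition}
\begin{proof}
By the theorem of Shimura and Taniyama (\cite[\S13]{Sh98}, \cite[\S7]{ST}), the torsion points of $J$ are abelian over $k$. Moreover, for a prime $\fa\nmid2\ell N\fn$, the symbol $\sigma_\fa$ acts on $J[2\fn]$ as an element $\beta_\fa\in\OO$ with $\beta_\fa\OO=\varphi^*(\fa)$ and $\beta_\fa\bar\beta_\fa=N\fa$. As $J[2]\subset J(k)$, we have $\beta_\fa\equiv1\pmod2$. If $\beta$ satisfies (\ref{eq:group}), then $\beta/\beta_\fa$ is a root of unity congruent to $1$ modulo $2$, hence is $\pm1$. So $\sigma_\fa$ fixes $L_{2\fn}$ if and only if $\beta_\fa\equiv\pm1\pmod\fn$. Chebotarev's theorem finishes the proof.
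\end{proof}

\section{Non-vanishing of theta constants}\label{sec:nonzero}

We combine an arithmetic lemma with a geometric one.

\begin{lemma}\label{lem:inertia}
There is $\iota\in\Gal(\bar k/k)$ such that $P^\iota=\zeta P$ for every point $P\in J(\bar k)$ of odd order.
\end{lemma}
\begin{proof}
Choose $\varpi$ with $\varpi^\ell=-1/4$. The substitution $U=\varpi X$, $2V+1=Y$ is an isomorphism $\phi$ from $C$ onto the curve $V^2+V=U^\ell$, which has good reduction at $2$. Fix a prime of $\bar k$ over $2$. Its inertia group over $k$ fixes all points of odd order on the Jacobian of the latter curve (\cite[Theorem 1]{ST}).

Since $2$ is unramified in $k$ and $\varpi$ has valuation $-2/\ell$, the extension $k(\varpi)/k$ is totally ramified of degree $\ell$ at this prime. So some element $\iota$ of the inertia group satisfies $\varpi^\iota=\zeta^{-1}\varpi$, that is, $\phi^\iota=\phi\circ\zeta^{-1}$. Then $\phi(P)=\phi(P)^\iota=\phi(\zeta^{-1}P^\iota)$.
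\end{proof}

We shall use the following fact twice:
\begin{equation}\label{eq:poles}
\text{a function on $C$ with at most $n$ poles belongs to $\CC(X)$.}
\end{equation}
Poles are counted with multiplicity. Indeed, if $f\notin\CC(X)$ has degree $d$, then $\CC(C)=\CC(X,f)$, and Riemann's inequality bounds the genus by $(2-1)(d-1)$.

\begin{lemma}\label{lem:empty}
There is no $P\in J(\CC)$ such that $P+T_i\in\Theta_C$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that $P$ is such a point. Choose a divisor $B_0$ with $[B_0-(n-1)\infty]=P+T_0$, and put $B_i=B_{i-1}+Q_i-\infty$ for $1\le i\le\ell$. By Lemma \ref{lem:chain}, $[B_i-(n-1)\infty]=P+T_i$. So we can choose a nonzero $f_i$ in the Riemann--Roch space $\LL(B_i)$ for $0\le i<\ell$. Since $B_\ell=B_0+\dv(Y)$, the function $f_\ell=f_0/Y$ lies in $\LL(B_\ell)$.

Both $f_{i-1}$ and $f_i$ belong to $\LL(B_{i-1}+Q_i)$, and $B_{i-1}+Q_i$ has degree $n$. By (\ref{eq:poles}), $f_{i-1}/f_i\in\CC(X)$. The product of these quotients over $1\le i\le\ell$ is $Y$, a contradiction.
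\end{proof}

\begin{theorem}\label{thm:nonzero}
If $P\in J(\CC)$ has odd order, then $P+T_i\notin\Theta_C$ for every $i$. Consequently $\Theta(0,z_\ell;r,s)\ne0$ for all $r,s\in\Q^n$ with odd denominators, and $z_\ell$ is admissible.
\end{theorem}
\begin{proof}
Suppose that $P+T_i\in\Theta_C$. Applying $\iota^{-j}$ gives $\zeta^{-j}P+T_i\in\Theta_C$, and multiplying by $\zeta^j$ gives $P+T_{i+j}\in\Theta_C$. As $j$ is arbitrary, this contradicts Lemma \ref{lem:empty}. For the second assertion, take $P=P_{[r,s]}$ and use Proposition \ref{prop:theta}(ii).
\end{proof}

\section{Primitive generators over cyclotomic fields}\label{sec:gen}

We first identify $W$, up to a constant, with the square of a partial denominator of a periodic continued fraction.

Let $J^\circ$ be the set of $P\in J(\CC)$ with $P+T_i\notin\Theta_C$ for all $i$. It is stable under $-1$, $\zeta$ and $\mathrm{Aut}(\CC/k)$. For $P\in J^\circ$ write $P+T_i=[D_i-n\infty]$ with $D_i$ effective of degree $n$. Since $\LL(D_i-\infty)=0$, we have $\LL(D_i)=\CC$. So $D_i$ is unique, and it does not contain $\infty$. It does not contain $Q_i$ either, because $P+T_{i-1}\notin\Theta_C$.

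The function $\tau=X^n/Y$ is a local parameter at $\infty$, and $\zeta^i-X$ has leading term $\tau^{-2}$ there. By Lemma \ref{lem:chain} there is a unique function $F_i$ on $C$ with
\[
\dv(F_i)=D_i+Q_i-D_{i-1}-\infty
\]
and with leading term $\tau^{-1}$ at $\infty$. The function $(\zeta^i-X)/F_i$ has divisor $D_{i-1}+Q_i-D_i-\infty$. Both it and $F_{i+1}$ lie in $\LL(D_i+\infty)$ and have leading term $\tau^{-1}$, so their difference lies in $\LL(D_i)=\CC$. Evaluating at $Q_i$, we obtain
\begin{equation}\label{eq:cf}
F_{i+1}=\kappa_i(P)+\frac{\zeta^i-X}{F_i},\qquad\text{where}\quad\kappa_i(P)=F_{i+1}(Q_i).
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $P\in J^\circ$.
\begin{itemize}
\item[\textup{(i)}] We have $\kappa_i(P^\sigma)=\kappa_i(P)^\sigma$ for $\sigma\in\mathrm{Aut}(\CC/k)$. Also $\kappa_i(-P)=-\kappa_i(P)$ and $\kappa_{i+1}(\zeta P)=\zeta^{-n}\kappa_i(P)$.
\item[\textup{(ii)}] The numbers $\kappa_0(P),\dots,\kappa_{\ell-1}(P)$ determine $P$.
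\item[\textup{(iii)}] If $P=P_\xi$, then $W(\xi)$ is finite and $\kappa_0(P)^2=(\zeta-1)W(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first formula holds because $C$, $\tau$, $Q_i$ and $T_i$ are defined over $k$. The function with index $i$ attached to $-P$ is $-F_i(X,-Y)$. The function with index $i+1$ attached to $\zeta P$ is $\zeta^{-n}F_i(\zeta^{-1}X,Y)$. The other two formulas follow.

(ii) By (\ref{eq:cf}), $F_0=F_\ell$ is fixed by the fractional linear transformation with matrix
\[
M=\begin{bmatrix}\kappa_{\ell-1}&\zeta^{\ell-1}-X\\1&0\end{bmatrix}\cdots\begin{bmatrix}\kappa_0&1-X\\1&0\end{bmatrix}.
\]
Since $\det M=X^\ell-1$ is not a square in $\CC(X)$, the matrix $M$ is not scalar. So it has at most two fixed points in $\CC(C)$. These are $F_0(X,Y)$ and $F_0(X,-Y)$, whose leading terms are $\tau^{-1}$ and $-\tau^{-1}$. Hence the $\kappa_i$ determine $F_0$. As $F_0\notin\CC(X)$, it has at least $n+1$ poles by (\ref{eq:poles}). Its polar divisor is therefore exactly $D_{-1}+\infty$, and this determines $P$.

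(iii) The quotient $G(u)=\Theta(u,z_\ell;\ba,0)^2/\Theta(u,z_\ell;0,0)^2$ is a rational function on $J$. By Lemma \ref{lem:chain} it has a double zero along $\Theta_C+T_1$ and a double pole along $\Theta_C+T_0$. By Riemann's theorem (\cite[Chapter II, \S3]{Mumford}), the map $Q\mapsto P-[Q-\infty]$ pulls $\Theta_C+T_i$ back to $D_i$. Therefore
\[
\frac{F_1(Q)^2}{\zeta-X(Q)}=\frac{G(P-[Q-\infty])}{G(P)},
\]
because both sides have divisor $2D_1-2D_0$ and value $1$ at $\infty$. Take $Q=Q_0$. By Lemma \ref{lem:unif} we get, with $u=z_\ell r+s$,
\[
\frac{\kappa_0(P)^2}{\zeta-1}=\frac{G(u+\bb)}{G(u)}=\left(\frac{\Theta(u,z_\ell;0,0)\,\Theta(u,z_\ell;\ba,\bb)}{\Theta(u,z_\ell;\ba,0)\,\Theta(u,z_\ell;0,\bb)}\right)^2 .
\]
The denominator is nonzero because $P\in J^\circ$. When Proposition \ref{prop:theta}(ii) is applied to the four factors, the exponentials cancel and $W(\xi)$ remains.
\end{proof}

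\begin{theorem}\label{thm:main}
Let $\ell$ be any odd prime, and let $\xi\in k$ have denominator $\fn$ prime to $2$. Then the value $W(\xi)$ in \textup{(\ref{eq:W})} is finite, and
\[
L_{2\fn}=k\big(W(\xi)\big).
\]
If $\xi'$ also has denominator prime to $2$, then $W(\xi')=W(\xi)$ if and only if $\xi'\equiv\pm\xi\pmod\OO$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:nonzero}, every point $P$ of odd order lies in $J^\circ$. By Lemma \ref{lem:kappa}(i) the numbers $\kappa_i(P)$ are algebraic, and with Lemma \ref{lem:inertia} we get
\[
\kappa_i(P)=\zeta^{-ni}\kappa_0(\zeta^{-i}P)=\zeta^{-ni}\kappa_0(P)^{\iota^{-i}}.
\]
Here $\iota$ does not depend on $P$. So $\kappa_0(P)$ determines all the $\kappa_i(P)$, and by Lemma \ref{lem:kappa}(ii) the function $\kappa_0$ is injective on the points of odd order. Since $\kappa_0(-P)=-\kappa_0(P)$, the last assertion follows from Lemma \ref{lem:kappa}(iii).

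In the same way, $\sigma\in\Gal(\bar k/k)$ fixes $W(\xi)$ if and only if $\kappa_0(P_\xi^\sigma)=\pm\kappa_0(P_\xi)$, that is, if and only if $P_\xi^\sigma=\pm P_\xi$. Now apply Proposition \ref{prop:ST}.
\end{proof}

\begin{remark}
The restriction to odd denominators cannot be dropped from Theorem \ref{thm:nonzero} or from the last assertion of Theorem \ref{thm:main}. Indeed $\Theta(0,z_\ell;\ba,\bb)=0$, and $[\ba,\bb]=-\frac12$ is a period of $W$ by Proposition \ref{prop:theta}(i).
\end{remark}

We turn to the fields of Koo and Yoon. Let $p$ be an odd prime, and put
\[
S_m=\{\omega\in k^\times\mid\omega\equiv1\ (\mathrm{mod}\ 2p^m)\},\qquad H_m=S_{m+1}(S_m\cap\OO^\times).
\]
By definition \cite[\S4]{KY}, $K_m$ is the subfield of $k_{m+1}$ fixed by the symbols $\sigma_{(\omega)}$ with $\omega\in S_m$ and $\varphi^*(\omega)\in H_m$.

Put $\varphi^+(y)=\sum_{i=1}^ny^{\varphi_i^{-1}}$. By the normal basis theorem, the determinant of $\varphi^+$ on $k^-=\{y\in k\mid\bar y=-y\}$ is the integer
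\begin{equation}\label{eq:det}
\Delta_\ell=\prod_\chi\sum_{i=1}^n\chi(i)=\prod_\chi(\bar\chi(2)-2)B_{1,\chi}\ne0,
\end{equation}
where $\chi$ runs over the odd characters modulo $\ell$ and $B_{1,\chi}$ is the generalized Bernoulli number. This non-vanishing is classical; see \cite{Hazama}.

Let $\bu_1,\dots,\bu_n$ be the standard basis of $\Z^n$. We choose
\[
(r_1,s_1)=(\bu_1,0),\qquad(r_j,s_j)=(\bu_1+\bu_j,0)\quad(2\le j\le n),\qquad(r_{n+1},s_{n+1})=(\bu_1,\bu_1).
\]

\begin{theorem}\label{thm:sum}
Let $\ell$ and $p$ be any odd primes, $0\le\alpha<\mu$ and $\nu=2\mu-\alpha$. Put $\gamma_j=\Phi_{(r_j/p^\mu,\,s_j/p^\mu)}(z_\ell)^{p^\alpha}$. Then
\[
L_{2p^\nu}=L_{2p}(\gamma_1+\dots+\gamma_{n+1}),
\]
and
\[
K_{\nu-1}=\begin{cases}
k_{\nu-1}(\gamma_1+\dots+\gamma_{n+1})=k_{\nu-1}\big(W(p^{-\nu})\big)&\text{if }1+2p^{\nu-1}\notin H_{\nu-1},\\
k_{\nu-1}(\gamma_1+\dots+\gamma_n)&\text{otherwise.}
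\end{cases}
\]
The second case can occur only if $p\mid n$.
\end{theorem}
\begin{proof}
\emph{The Galois action.} Put $x_j=[r_j,s_j]$. Then $\gamma_j=\vartheta(x_j/p^\mu)^{p^\alpha}$ for $j\le n$, and $\gamma_{n+1}=\zeta_{2p^\nu}\vartheta(x_{n+1}/p^\mu)^{p^\alpha}$. These numbers are nonzero by Theorem \ref{thm:nonzero}. Let $\fa$ be integral and satisfy (\ref{eq:group}) with $\beta=1+2p^{\nu-1}w$, $w\in\OO$. Write $N\fa=1+2p^{\nu-1}d$, so that $d\equiv w+\bar w\pmod p$. Since $\nu-1\ge\mu$, Lemma \ref{lem:rec} gives $\gamma_j^{\sigma_\fa}=\zeta_p^{c_j}\gamma_j$, where
\[
c_j=E(wx_j,x_j)\quad(j\le n),\qquad c_{n+1}=E(wx_{n+1},x_{n+1})+d.
\]
Now $2E(wx,x)=\Tr(\rho(w-\bar w)x\bar x)$. The numbers $x_1\bar x_1=1$ and $x_j\bar x_j=2+\zeta^{2j-2}+\zeta^{2-2j}$ $(2\le j\le n)$ form a $\Z$-basis of $\OO\cap k^+$. Also $E(w-\bar w,y)=\Tr(\rho w(y+\bar y))$ for $y\in\OO$, and $E$ is unimodular. Hence, modulo $p$,
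\begin{equation}\label{eq:kernel}
c_1\equiv\dots\equiv c_n\equiv0\iff w\equiv\bar w,\qquad c_1\equiv\dots\equiv c_{n+1}\equiv0\iff w\equiv0.
\end{equation}
In particular $\gamma_j\in L_{2p^\nu}$.

The map $\sigma_\fa\mapsto\beta$ embeds $\Gal(L_{2p^\nu}/L_{2p})$ in the $p$-group $(1+p\OO)/(1+p^\nu\OO)$. The $p$-adic logarithm shows that the elements of order $p$ in this group are congruent to $1$ modulo $p^{\nu-1}$. By (\ref{eq:kernel}), no automorphism of order $p$ fixes all the $\gamma_j$. Therefore
\begin{equation}\label{eq:all}
L_{2p^\nu}=L_{2p}(\gamma_1,\dots,\gamma_{n+1}).
\end{equation}

\emph{Separating the summands.} The group $\Gamma=\Gal(k_\nu/k_{\nu-1})$ consists of the $\sigma_{(\omega)}$ with $\omega=1+2p^{\nu-1}y$, $y\in\OO$. For these we have $\beta=\varphi^*(\omega)$ and $w\equiv\varphi^+(y)\pmod p$. So $\Gamma$ acts on $\gamma_j$ by a character $\chi_j$. We claim that these characters are distinct.

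For $y=\zeta+\zeta^{-1}$ we have $w\equiv-1$, so $c_j\equiv0$ for $j\le n$ while $c_{n+1}\equiv-2$. Thus $\chi_{n+1}$ differs from the others. Next put
\[
\lambda_m(y)=\ell^{-1}\Tr\big((\zeta^m-\zeta^{-m})\varphi^+(y)\big)\qquad(m=1,3,\dots,2n-1).
\]
These linear forms are independent over $\Q$ by (\ref{eq:det}). They take the values $\pm1$ on the basis $\zeta,\dots,\zeta^{2n}$ of $k$, because exactly one of $\zeta^m$ and $\zeta^{-m}$ occurs in the sum $\varphi^+(\zeta^a)$. Modulo $p$ we have
\[
c_1\equiv\lambda_1(y),\qquad c_j\equiv(2\lambda_1+\lambda_{2j-1}-\lambda_{2j-3})(y)\quad(2\le j\le n).
\]
For $2\le i<j\le n$, the form $\lambda_{2j-1}-\lambda_{2j-3}-\lambda_{2i-1}+\lambda_{2i-3}$ is nonzero. It takes one of the values $\pm2,\pm4$ at some $\zeta^a$, so $\chi_i\ne\chi_j$. For $2\le j\le n$ we have $\lambda_{2j-1}\ne-\lambda_{2j-3}$, so $\lambda_{2j-1}$ and $\lambda_{2j-3}$ agree at some $\zeta^a$. There $c_j-c_1\equiv\pm1$, so $\chi_j\ne\chi_1$. This proves the claim.

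Let $\gamma$ be the sum of any subfamily of the $\gamma_j$. Each member of the subfamily satisfies
\begin{equation}\label{eq:proj}
\gamma_j=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\chi_j(\sigma)^{-1}\gamma^\sigma\in k(\zeta_p,\gamma),
\end{equation}
because $k(\gamma)/k$ is Galois. With (\ref{eq:all}), this proves the first assertion.

\emph{The field $K_{\nu-1}$.} Identify $S_{\nu-1}/S_\nu$ with $\OO/p\OO$ by $\omega\mapsto y$, and let $H$ be the image of $H_{\nu-1}$. A unit $\varepsilon\equiv1\pmod{2p}$ is real, since $\varepsilon/\bar\varepsilon$ is a root of unity congruent to $1$ modulo $2p$. So complex conjugation fixes $H$ pointwise. As $w+\bar w\equiv\Tr(y)$, we have $w\in H$ if and only if $w\equiv\bar w$ and $\Tr(y)\in H$.

If $1\notin H$, this condition means $w\equiv0$, and so $K_{\nu-1}=k_{\nu-1}L_{2p^\nu}$. The first case then follows from the first assertion and Theorem \ref{thm:main}. If $1\in H$, the condition means $w\equiv\bar w$, and the second case follows from (\ref{eq:kernel}) and (\ref{eq:proj}). In that case some unit is congruent to $1+2p^{\nu-1}$ modulo $p^\nu$. Its norm is $1\equiv1+4np^{\nu-1}\pmod{p^\nu}$, so $p\mid n$.
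\end{proof}

\section{Ray class fields over CM-fields}\label{sec:ray}

In this section $k$ is an arbitrary CM-field and $p$ is an odd prime. No curve is available in this generality, and positivity takes the place of Theorem \ref{thm:nonzero}.

Choose a CM-type $\Psi_1$ of $k$ containing the identity. Let $\Psi_2$ be obtained from it by replacing the identity with complex conjugation. Let $K$ be the Galois closure of $k$, which is a CM-field. The set
\[
\Sigma_i=\{\psi\in\Gal(K/\Q)\mid\psi^{-1}|_k\in\Psi_i\}\qquad(i=1,2)
\]
is a CM-type of $K$. Its reflex field lies in $k$, and the associated map $\varphi^*$ is $\omega\mapsto\prod_{\psi\in\Psi_i}\omega^\psi$.

\begin{lemma}\label{lem:point}
There is an admissible CM-point $z_0$ over $k$ for which $A$ is a product of copies of $(K,\Sigma_1)$ and $(K,\Sigma_2)$, both of which occur.
\end{lemma}
\begin{proof}
Choose a purely imaginary integer $\rho_i\in K$ with $\mathrm{Im}(\rho_i^\psi)>0$ for all $\psi\in\Sigma_i$. Let $M=\OO_K^4\times\OO_K^4$, with the alternating form $E_0$ given by $\rho_1$ on the first four factors and by $\rho_2$ on the last four. Let $M'\supset M$ be the dual lattice and $d=[M':M]$. Writing $d-1$ as a sum of four squares, we obtain from quaternion multiplication a matrix $B\in M_4(\Z)$ with ${}^tBB=(d-1)1_4$. Let it act on both halves of $K^4\times K^4$, and put
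\[
\Lambda=\{(x,y)\in M'\times M'\mid y-Bx\in M\}\subset A=K^{16}.
\]
The form $E=E_0\oplus E_0$ is integral on $\Lambda$, because $E_0(x,x')+E_0(Bx,Bx')=E_0(dx,x')\in\Z$ for $x,x'\in M'$. As $[\Lambda:M\times M]=d$, the lattice $\Lambda$ is its own dual. It is stable under the diagonal action of $\OO_K\times\OO_K$, which contains $\fo$.

By Proposition \ref{prop:theta}(iii), some theta constant with an even half-integral characteristic is nonzero at the resulting point. The group $\mathrm{Sp}_{2g}(\Z)$ permutes these characteristics transitively (\cite[Chapter V]{Igusa}). So a change of symplectic basis makes $\Theta(0,z_0;0,0)$ nonzero.
\end{proof}

Fix any point $z_0\in\mathbb{H}_g$ as in the lemma. For $0\le\alpha<\mu$ put $\nu=2\mu-\alpha$ and
\[
\gamma=\sum_{r,s\,\in\,\frac1{2p^\mu}\Z^g/\Z^g}\big|\Phi_{(r,s)}(z_0)\big|^{4p^\alpha}.
\]
Every integer $\nu\ge2$ arises in this way, and $\gamma\ge1$.

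\begin{lemma}\label{lem:positive}
We have $\gamma\in k_\nu$. Let $\omega=1+2p^{\nu-1}y$ with $y\in\OO$, and put $\sigma=\sigma_{(\omega)}$. If $|\gamma^\sigma|=\gamma$, then $\gamma^\sigma=\gamma$ and $y\equiv\bar y\pmod p$.
\end{lemma}
\begin{proof}
Write $\varphi^*(\omega)=1+2p^{\nu-1}w$ with $w\in\fo$, and let $\xi=x/(2p^\mu)$ with $x\in\Lambda$. By Lemma \ref{lem:rec}, $\sigma$ multiplies $\vartheta(\xi)^{2p^\alpha}$ by $e(E(wx,x)/(2p))$. We have $\varphi^*(\bar\omega)=1+2p^{\nu-1}\bar w$ and $E(\bar wx,x)=-E(wx,x)$, so $\sigma_{(\bar\omega)}$ multiplies it by the inverse factor.

Complex conjugation preserves the ray class field modulo $8p^{2\mu}$ and conjugates $\sigma_{(\bar\omega)}$ into $\sigma$. Hence $\sigma$ multiplies $\vartheta(\xi)^{2p^\alpha}$ and its complex conjugate by the same factor. It follows that
\begin{equation}\label{eq:twist}
\gamma^\sigma=\sum_{x\in\Lambda/2p^\mu\Lambda}\zeta_p^{E(wx,x)}\Big|\vartheta\Big(\frac x{2p^\mu}\Big)\Big|^{4p^\alpha}.
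\end{equation}
If $y\in p\OO$, then $w\in p\fo$ and $\gamma^\sigma=\gamma$. Thus $\gamma\in k_\nu$.

By Proposition \ref{prop:theta}(ii) and (iii), every class of $\Lambda/p\Lambda$ contains some $x$ with $\vartheta(x/(2p^\mu))\ne0$. In particular, the zero class contributes a positive term to (\ref{eq:twist}). If $|\gamma^\sigma|=\gamma$, equality in the triangle inequality therefore forces $E(wx,x)\equiv0\pmod p$ for all $x\in\Lambda$. So $\gamma^\sigma=\gamma$.

Polarizing gives $E((w-\bar w)x,x')\equiv0\pmod p$ for all $x,x'\in\Lambda$. Hence $(w-\bar w)/p$ preserves $\Lambda$ and is integral over $\Z$. The components of $w$ are $w_i\equiv\sum_{\psi\in\Psi_i}y^\psi\pmod p$ for $i=1,2$, so $w_1-w_2\equiv y-\bar y$. We conclude that
$2(y-\bar y)\equiv(w_1-\bar w_1)-(w_2-\bar w_2)\equiv0\pmod p$.
\end{proof}

Decompose $\OO_p=\OO\otimes\Z_p$ as $\OO_p^+\oplus\OO_p^-$ under complex conjugation. Let $\UU$ be the $\Z_p$-span of the $p$-adic logarithms of the units congruent to $1$ modulo $2p$. The logarithm maps $1+p^m\OO_p$ isomorphically onto $p^m\OO_p$ for $m\ge1$. So class field theory gives
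\begin{equation}\label{eq:log}
\Gal(k_\nu/k_1)\cong p\OO_p/(\UU+p^\nu\OO_p),\qquad\sigma_{(\omega)}\mapsto\log\omega\quad\big(\omega\equiv1\ (\mathrm{mod}\ 2p)\big),
\end{equation}
and $\Gal(k_\nu/k_m)$ corresponds to the image of $p^m\OO_p$.

Put $Z=\{x\in\OO_p^+\mid\Tr(x)=0\}$. The units in question are real, as in the proof of Theorem \ref{thm:sum}, and have norm $1$. Hence $\UU\subset pZ$. Define $\mu_0$ and $t$ by
\[
\mu_0=\inf\{m\ge1\mid p^mZ\subset\UU\},\qquad\Tr(\OO_p)=p^t\Z_p.
\]
The finiteness of $\mu_0$ is Leopoldt's conjecture for $k^+$ at $p$. Brumer \cite{Brumer} proved it for abelian fields, so $\mu_0$ is finite for every cyclotomic field.

\begin{theorem}\label{thm:ray}
Let $k$ be any CM-field and $p$ any odd prime, and let $\nu$ and $\gamma$ be as above.
\begin{itemize}
\item[\textup{(i)}] If $k_\nu^+$ is the ray class field of $k^+$ modulo $2p^\nu$, then $k_\nu=k_1k_\nu^+(\gamma)$.
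\item[\textup{(ii)}] If $\nu\ge\mu_0$, then $k_\nu=k_{\mu_0}(\zeta_{p^{\nu+t}}\,\gamma)$.
\item[\textup{(iii)}] If $1\le m<\mu_0$, then $k_{m+1}$ is not contained in the field generated over $k_m$ by the finite values of all functions in $\mathcal{F}$, of all degrees $g$, at all CM-points over $k$.
\end{itemize}
\end{theorem}
\begin{proof}
The group (\ref{eq:log}) is a $p$-group. So in (i) and (ii) it suffices to show that the proposed generator lies in $k_\nu$ and is moved by every automorphism of order $p$ over the base field. We use $\log(1+2p^{\nu-1}y)\equiv2p^{\nu-1}y\pmod{p^\nu}$.

(i) The restriction of $\sigma_{(\omega)}$ to $k_\nu^+\subset k_\nu$ is the Artin symbol of the ideal $(\omega\bar\omega)$ of $k^+$. If it is trivial and $\omega\equiv1\pmod{2p}$, then $\omega\bar\omega$ is congruent to a unit modulo $2p^\nu$. So $x=\log\omega$ satisfies $x+\bar x\in\UU+p^\nu\OO_p$. Every $\sigma\in\Gal(k_\nu/k_1k_\nu^+)$ is thus represented by some $x\in p\OO_p^-$. If $\sigma$ has order $p$, then $x\in p^{\nu-1}\OO_p^-\setminus p^\nu\OO_p^-$, because $\UU\subset\OO_p^+$. Hence $\sigma$ is as in Lemma \ref{lem:positive} with $y\equiv-\bar y\not\equiv0\pmod p$, and it moves $\gamma$.

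(ii) The symbol $\sigma_{(\omega)}$ raises $\zeta_{p^{\nu+t}}$ to the power $N_{k/\Q}(\omega)=\exp(\Tr\log\omega)$. So this root of unity lies in $k_\nu$. Choose $\eta\in\OO_p^+$ with $\Tr(\eta)=p^t$, and put $Z'=\Z_p\eta\oplus\OO_p^-$. Then $\OO_p=Z\oplus Z'$, and (\ref{eq:log}) gives
\begin{equation}\label{eq:free}
\Gal(k_\nu/k_{\mu_0})\cong p^{\mu_0}Z'/p^\nu Z'.
\end{equation}
An element $\sigma$ of order $p$ is represented by some $x\in p^{\nu-1}Z'$. If it fixes $\zeta_{p^{\nu+t}}\gamma$, then $|\gamma^\sigma|=\gamma$. Lemma \ref{lem:positive} gives $x\equiv\bar x\pmod{p^\nu}$ and $\gamma^\sigma=\gamma$. Then $\sigma$ also fixes $\zeta_{p^{\nu+t}}$, so $\Tr(x)\in p^{\nu+t}\Z_p$. These conditions force $x\in p^\nu Z'$, a contradiction.

(iii) By Nakayama's lemma there is $x\in p^mZ$ outside $\UU+p^{m+1}Z$, and hence outside $\UU+p^{m+1}\OO_p$. Let $b$ be the idele equal to $\exp(x)$ at $p$ and to $1$ elsewhere. Then $[b,k]$ fixes $k_m$ but not $k_{m+1}$. Since $b$ is an idele of $k^+$, we have $\varphi^*(b)=N_{k^+/\Q}(b)=1$ for every CM-point over $k$. By Proposition \ref{prop:rec}, $[b,k]$ fixes all the values in question.
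\end{proof}

Part (iii) is a local form of the known obstruction coming from $k^+$ (\cite{Sh62}, \cite[\S14]{Milne}). It shows that the base field in (ii) cannot be lowered. We end by deciding when the generators of \S\ref{sec:gen} already suffice.

\begin{corollary}\label{cor:ray}
Let $k=\Q(\zeta_\ell)$ and let $p$ be any odd prime. Then $\mu_0$ is finite, and $k_\nu=k_{\mu_0}(\zeta_{p^\nu}\gamma)$ for all $\nu>\mu_0$. For such $\nu$ we have
\[
k_{\mu_0}\big(W(p^{-\nu})\big)=k_{\mu_0}(\gamma_1+\dots+\gamma_{n+1}),
\]
and this field equals $k_\nu$ if and only if $p\nmid\Delta_\ell$.
\end{corollary}
\begin{proof}
Here $t=0$, because $\Tr(\zeta)=-1$. The first statement follows from Brumer's theorem and Theorem \ref{thm:ray}(ii). By Theorems \ref{thm:main} and \ref{thm:sum}, both displayed fields equal $k_{\mu_0}L_{2p^\nu}$. Under (\ref{eq:free}), the group fixing this field consists of the classes of those $x\in p^{\mu_0}Z'$ with $\varphi^+(x)\in p^\nu\OO_p$. Now $\varphi^+(\eta)=\frac12$, and $\varphi^+$ has determinant $\Delta_\ell$ on $\OO_p^-$. So this group is trivial exactly when $p\nmid\Delta_\ell$.
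\end{proof}

\begin{remark}
For $k=\Q(\zeta_\ell)$, the group $H_1/S_2$ is isomorphic to the image of $\UU$ in $pZ/p^2Z$, a space of dimension $n-1$. Hence the condition $\dim(H_1/S_2)=n-1$ of \cite[Theorem 6.4]{KY} is equivalent to $\mu_0=1$. Even in this case Corollary \ref{cor:ray} lowers the base field of that theorem from $k_\mu$ to $k_1$.
\end{remark}

\end{document}
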